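\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}[1]{\C\mathrm{P}^{#1}}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\tr}{tr}

\title[Automorphisms of $\CP{m}$ and $\CP{m}\times\CP{n}$]{Higher torsion and the symplectic automorphisms of $\CP{m}$ and $\CP{m}\times\CP{n}$}
\author{Claude}
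\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix integers $m\geq n\geq 0$ with $m\geq 1$, and real numbers $a_1,a_2>0$. Give $M=\CP{m}\times\CP{n}$ the product $\omega$ of Fubini--Study forms for which the lines in the two factors have areas $a_1$ and $a_2$. The value $n=0$ is allowed, and then $M=\CP{m}$. We study the homomorphisms
\[
\beta_k:\pi_k(\Aut(M,\omega))\longrightarrow\pi_k(\Diff(M))
\]
which compare symplectic automorphisms with diffeomorphisms. For odd $k$, define in terms of Betti numbers
\[
\sigma_1=b_{2m+1-k}(M)-b_{2m+1-k}(\CP{m}),\qquad
\sigma_2=b_{2n+1-k}(M)-b_{2n+1-k}(\CP{n}).
\]
Let $s_k$ be $\sigma_1$, $\sigma_1+\sigma_2$ or $\sigma_2$ according as $a_1>a_2$, $a_1=a_2$ or $a_1<a_2$. Let $e_k=1$ if $\dim_\R M+k+1$ is divisible by $4$, and $e_k=0$ otherwise.

\begin{theorem}\label{th:main}
For all odd $k$ and all $a_1,a_2$ one has $\rank(\coker\beta_k)\geq s_k$. Suppose in addition that
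\begin{equation}\label{eq:range}
k=1\text{ and }m\geq 3,\qquad\text{or}\qquad n=0\text{ and }2m\geq 3k+4.
\end{equation}
Then
\[
\rank(\coker\beta_k)\;\geq\; s_k+b_0(M)+b_2(M)+\dots+b_{k+1}(M)-e_k\;>\;s_k.
\]
\end{theorem}

Seidel \cite[Theorems 1.1 and 7.1]{Se98} proved the bound $s_k$ when $a_1=a_2$, and when one weight is an integer multiple of the other. The first assertion removes this restriction. The second one goes beyond $s_k$. For equal weights, $n\geq1$ and $m\geq 3$, it raises Seidel's estimate $\rank(\coker\beta_1)\geq 2n$ to $2n+3$ if $m+n$ is even, and to $2n+2$ if $m+n$ is odd. For a single projective space $s_k$ is zero, and we obtain
\[
\rank\coker\big(\pi_k\Aut(\CP{m},\omega)\to\pi_k\Diff(\CP{m})\big)\geq \frac{k+1}{2}
\]
in the range \eqref{eq:range}. In particular, for every $m\geq3$ there is a loop of diffeomorphisms of $\CP{m}$ of which no nonzero multiple is homotopic to a symplectic loop.

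In dimension four the groups $\Aut(M,\omega)$ are well understood, by work of Gromov \cite{Gr} and Abreu--McDuff \cite{AM}. In higher dimensions, parametrized Gromov--Witten invariants were developed further by L\^e--Ono \cite{LO} and K\c{e}dra \cite{Ke}, with other applications. We know of no earlier improvement of Seidel's bounds in these dimensions, and of no earlier proof that $\coker\beta_k$ is infinite for some $k$ when $M=\CP{m}$, $m\geq 3$.

The obstructions in \cite{Se98} come from the cohomology ring of a fibre bundle, so they vanish if the bundle is fibre homotopically trivial. The new term in Theorem \ref{th:main} counts bundles of exactly that kind. It comes from the following rigidity property of the vertical tangent bundle $TE^v$.

\begin{theorem}\label{th:chern}
Let $k$ be odd, and assume that $k=1$ or $n=0$. Let $E\to S^{k+1}$ be a symplectic fibre bundle with fibre $(M,\omega)$, whose clutching map is null-homotopic in the space of continuous self-maps of $M$. Then, under the resulting isomorphism $H^*(E;\Q)\cong H^*(S^{k+1}\times M;\Q)$,
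\[
\ch_l(TE^v)=1\times\ch_l(TM)\qquad\text{for every odd }l.
\]
\end{theorem}

To prove this we lift the clutching map to a vector space and describe the lift by a generating function with Lagrange multipliers, following Givental \cite{Gi}. We then compute the higher Reidemeister torsion of a family of sublevel sets in two ways. Morse theory expresses it through the odd Chern characters. Circle symmetries show that it depends only on homotopy data.

The idea of applying pseudoisotopy theory to generating functions goes back to Eliashberg--Gromov \cite{EG}. The closest precedents for our argument are the theorems on Lagrangian Gauss maps of Kragh \cite{Kr} and Abouzaid--Courte--Guillermou--Kragh \cite{ACGK}, and the Legendrian higher torsion of \'Alvarez-Gavela--Igusa--Sullivan \cite{AIS}. That equivariant higher torsion is a count of circle orbits was observed by Bunke \cite{Bu}.

Sections \ref{sec:smooth} and \ref{sec:torsion} contain the differential topology. Section \ref{sec:symplectic} proves two facts by means of Gromov--Witten invariants. Generating functions are set up in section \ref{sec:gf} and used in section \ref{sec:main}. Both theorems are deduced in section \ref{sec:conclusion}.

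\section{Smooth fibre bundles over spheres}\label{sec:smooth}

Throughout, $k$ is odd, $d=k+1=2h$ and $N=m+n$. Cohomology has rational coefficients unless stated otherwise. We write $H^*(M)=\Q[u,v]/(u^{m+1},v^{n+1})$, and $\epsilon$ for the generator of $H^d(S^d)$ and its pullbacks. Elements of $\pi_k(\Diff(M))$ are identified with smooth bundles $E\to S^d$ by clutching. Put
\[
\Pi=\pi_k(\Diff(M))\otimes\Q,\qquad
\Pi_0=\ker\big(\Pi\to\pi_k(\Map(M,M),\id)\otimes\Q\big).
\]

Suppose that $n\geq1$. Lifts $\tu,\tv\in H^2(E)$ of $u,v$ satisfy relations
\[
\tu^{m+1}=\epsilon\,\alpha_1,\qquad \tv^{n+1}=\epsilon\,\alpha_2
\]
with $\alpha_1,\alpha_2\in H^*(M)$. The classes of $\alpha_1$ modulo $\Q[u]$ and of $\alpha_2$ modulo $\Q[v]$ do not depend on the lifts. They define a linear map
\begin{equation}\label{eq:alpha}
\Pi/\Pi_0\longrightarrow
\frac{H^{2m+1-k}(M)}{H^{2m+1-k}(\CP{m})}\oplus\frac{H^{2n+1-k}(M)}{H^{2n+1-k}(\CP{n})},
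\end{equation}
which is surjective by \cite[Proposition 3.1]{Se98}.

Now let $n$ be arbitrary, and suppose that the clutching map of $E$ is null-homotopic in $\Map(M,M)$. A null-homotopy identifies $H^*(E)$ with $H^*(S^d\times M)$. The identification is independent of the null-homotopy, because $u$ and $v$ have unique lifts with $\tu^{m+1}=\tv^{n+1}=0$. Let $W$ be the sum of the groups $H^{2i}(M)$ with $i\equiv h \bmod 2$. Define $\wp(E)=\sum\wp_i\in W$, with $\wp_i\in H^{2i}(M)$, by
\begin{equation}\label{eq:wp}
\ch(TE^v\otimes_\R\C)=\ch(TM\otimes_\R\C)-2\epsilon\sum_i\frac{\wp_i}{(i+h-1)!}.
\end{equation}
This is additive under fibre connected sum, so it gives a linear map $\wp:\Pi_0\to W$.

\begin{prop}\label{pr:realize}
If \eqref{eq:range} holds, the image of $\wp$ has codimension at most $e_k$.
\end{prop}

\begin{proof}
This is a standard application of surgery; compare \cite{KKRW, Fr}. Let $G(M)$ be the monoid of homotopy equivalences and $\widetilde{\Diff}(M)$ the group of block diffeomorphisms. Then $\pi_d(G(M)/\widetilde{\Diff}(M))$ is the structure group of $D^d\times M$ relative to its boundary. Rationally, the normal invariants form the space $\widetilde{KO}(S^d\wedge M_+)\otimes\Q$, which the Pontryagin character identifies with $\epsilon W$. Up to sign, the normal invariant of a block bundle is the difference between its stable tangent bundle and that of $S^d\times M$. The surgery obstruction lies in $L_{2N+d}(\Z)$, which has rank $e_k$. So the assertion is true for block bundles.

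It remains to see that
\[
\pi_d(G(M)/\Diff(M))\longrightarrow\pi_d(G(M)/\widetilde{\Diff}(M))
\]
is rationally surjective. For $d=2$ it is surjective, since the space of pseudoisotopies of a simply connected manifold of dimension $\geq5$ is connected \cite{Ce}. In general it is surjective after inverting $2$ when $d-1$ lies in the pseudoisotopy stable range of $M$ \cite[Corollary D]{BL}; see also \cite[Remark 4]{KKRW}. By \cite{Ig88} this is the case if $2N\geq\max\{2k+7,3k+4\}$. For $k\geq 3$ that inequality follows from \eqref{eq:range}.
\end{proof}

Let $\kappa:W\to\bigoplus_{i\geq N-h}H^{2i}(M)$ be multiplication by the total Chern class $c(M)=(1+u)^{m+1}(1+v)^{n+1}$, followed by projection.

\begin{lemma}\label{le:kappa}
If $m\geq k+2$, then $\kappa$ is surjective. Its rank is then $b_0(M)+b_2(M)+\dots+b_{k+1}(M)$.
\end{lemma}

\begin{proof}
Otherwise Poincar\'e duality gives a nonzero class $x$, with components of degree $\leq 2h$, such that $c(M)x$ pairs to zero with $W$. Then $c(M)x$ is even or odd under $(u,v)\mapsto(-u,-v)$. Let $x_0(u)\neq0$ be the coefficient of the lowest power of $v$ in $x$. It is a polynomial of degree at most $h$, and
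\[
(1+u)^{m+1}x_0(u)\pm(1-u)^{m+1}x_0(-u)\equiv0 \mod u^{m+1}.
\]
Divide by $(1-u)^{m+1+h}$ and put $w=(1+u)/(1-u)$. The left side becomes $w^{m+1}P_1(w)+P_2(w)$, where $P_1\neq 0$ and $P_2$ are polynomials of degree at most $h$. This is a nonzero polynomial with at most $2h+2$ monomials, and it vanishes at $w=1$ to order at least $m+1\geq 2h+2$. That contradicts the nonvanishing of the Vandermonde determinant.
\end{proof}

\section{Higher torsion and circle actions}\label{sec:torsion}

Let $B$ be a closed simply connected manifold. We consider smooth bundles $Z\to B$ with compact oriented fibres. Boundaries and corners are allowed, and corners are rounded where necessary. For each $j\geq1$ there is a characteristic class $\tau_j(Z)\in H^{4j}(B;\R)$, the higher Franz--Reidemeister torsion. The unipotence condition needed to define it holds because $B$ is simply connected.

We call $t\in\R$ \emph{regular} for a function $f$ on such a bundle if it is a regular value of $f$ on every fibre and on every boundary face of every fibre. Then $\{f\leq t\}$ is again a bundle. Its isomorphism class is unchanged by deformations of $f$ during which $t$ stays regular.

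Put $\zeta_j=(-1)^j\zeta(2j+1)\neq0$. For a real vector bundle put $\ph_j(\cN)=\frac12\ch_{2j}(\cN\otimes\C)$; if $\cN$ is complex, this is $\ch_{2j}(\cN)$. We use the following properties \cite[\S\S3, 4 and 6]{Ig08}.

(T1) If $Z$ is obtained by gluing $Z'$ and $Z''$ along a common boundary face, then $\tau_j(Z)=\tau_j(Z')+\tau_j(Z'')-\tau_j(Z'\cap Z'')$.

(T2) If $Z\to\bar Z$ is a principal circle bundle with Euler class $e$, then $\tau_j(Z)$ is $-\zeta_j$ times the transfer of $e^{2j}$ from $\bar Z$ to $B$. The transfer is the pushforward from the zero set of a generic fibrewise vector field which points outwards along the boundary.

(T3) Let $t'<t$ be regular for $f$, and let $[t',t]$ contain no critical values of $f$ on boundary faces. Suppose that the fibrewise critical points with values in $[t',t]$ are nondegenerate and form finitely many sections, on each of which $f$ is constant. Then
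\[
\tau_j(\{f\leq t\})-\tau_j(\{f\leq t'\})=\zeta_j\sum(-1)^{\rank\cN}\ph_j(\cN),
\]
where $\cN$ runs over the negative bundles of the Hessians along these sections.

Now let $X\to B$ carry a fibrewise circle action which is free outside its fixed set $X^{S^1}$. Let $f_s$, $0\leq s\leq1$, be invariant functions which are independent of $s$ near $X^{S^1}$. Assume that $t$ is regular for $f_0$ and $f_1$, and is a regular value of every $f_s$ on the boundary faces of the fibres. Consider the equations
\[
f_s=t,\qquad df_s=0\qquad\text{on }\ (0,1)\times(X\setminus X^{S^1})/S^1,
\]
where $df_s$ is a section of the fibrewise cotangent bundle of the quotient. Their solution set is compact. After a small perturbation it is a closed oriented manifold $\Gamma$ of the same dimension as $B$, which we call the \emph{crossing cycle}. It comes with a map $\pi:\Gamma\to B$ and a circle bundle, with Euler class $e$.

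\begin{lemma}\label{le:circle}
$\tau_j(\{f_1\leq t\})-\tau_j(\{f_0\leq t\})=\pm\zeta_j\,\pi_!(e^{2j})$.
\end{lemma}

\begin{proof}
The gradient of an invariant function is tangent to the fixed set. Hence $t$ is regular for $f_0|X^{S^1}$, and so also on the boundary of a thin invariant tubular neighbourhood of $X^{S^1}$. The part of $\{f_s\leq t\}$ in this neighbourhood is independent of $s$. By (T1) we may remove the neighbourhood and assume that the action is free.

Choose fibrewise vector fields $\chi_s$ on $X/S^1$ which equal $\nabla f_s$ outside a thin collar of the boundary, point outwards along the boundary, and satisfy $\chi_s f_s>0$ at the points of the collar where $f_s=t$. They exist by a partition of unity, since $t$ is a regular value on the boundary faces. For $s=0,1$ the field $\chi_s$ points outwards along the whole boundary of $\{f_s\leq t\}/S^1$.

After a small perturbation, $\{\chi_s=0,\ f_s\leq t\}\subset[0,1]\times X/S^1$ is a compact oriented manifold. Its boundary consists of the parts $s=0$, $s=1$ and $f_s=t$. The first two compute the transfers in (T2), and the third is $\Gamma$. The pushforward of $e^{2j}$ from the whole boundary is zero.
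\end{proof}

\section{Symplectic fibre bundles}\label{sec:symplectic}

In this section $E\to S^d$ is a symplectic bundle with fibre $(M,\omega)$. We use the genus zero Gromov--Witten invariants of closed symplectic manifolds and their usual axioms \cite{FO}.

By Moser's argument, $E$ remains a symplectic bundle after a small change of $(a_1,a_2)$, with the same Chern classes. So we may assume that $a_1/a_2$ is irrational, and we may do so without destroying an inequality $a_1\geq a_2$. Call $a_1A_1+a_2A_2$ the \emph{energy} of the monomial $q^A=q_1^{A_1}q_2^{A_2}$, $A\in\Z^2$. Let $\Lambda$ be the Novikov field of series $\sum c_Aq^A$ which have finitely many terms below each energy, and put $\partial_i=q_i\,\partial/\partial q_i$. If $n=0$, the variables $q_2$ and $v$ are to be omitted.

\begin{prop}\label{pr:ring}
Let $n\geq1$. If $a_1\geq a_2$, then $\alpha_1\in\Q[u]$. If $a_2\geq a_1$, then $\alpha_2\in\Q[v]$.
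\end{prop}

\begin{proof}
We first construct a fibrewise quantum product. Let $E'$ be the pullback of $E$ by a map $T^d\to S^d$ of degree one. A closed extension of the fibre forms, plus a large multiple of a positively oriented constant symplectic form on $T^d$, makes $E'$ a symplectic manifold. Its deformation class is independent of these choices, since the constant forms in question form a connected space.

By Hopf's degree theorem, every element of $SL_d(\Z)$ lifts to a symplectic bundle automorphism of $E'$ which acts trivially on $H^*(E)\subset H^*(E')$. These automorphisms preserve the quantum product, and their invariants in $H^*(E')$ are exactly $H^*(E)$. Therefore $\tilde Q=H^*(E)\otimes\Lambda$ is a subalgebra of the quantum cohomology of $E'$.

For an almost complex structure which makes $E'\to T^d$ holomorphic, every holomorphic sphere lies in a fibre. So the product is bilinear over $\Lambda[\epsilon]=\Lambda\oplus\Lambda\epsilon$. Restricting the moduli spaces to one fibre (see \cite[Lemma 3.1]{Ke}) identifies $\tilde Q/\epsilon\tilde Q$ with the quantum cohomology of $M$,
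\[
Q=\Lambda[u,v]/(u^{m+1}-q_1,\;v^{n+1}-q_2).
\]
As $u,v$ are invertible in $Q$, they have unique lifts to $\tilde Q$ which satisfy the same relations. Thus $\tilde Q=Q[\epsilon]$, and we can write $\tu=u+\epsilon\phi_1$ and $\tv=v+\epsilon\phi_2$ with $\phi_i\in Q$.

Elements of $Q$ are series in the monomials $u^iv^j$, $(i,j)\in\Z^2$. Each monomial is $q^A$ times a standard basis element of $H^*(M)$, and so has an energy. Comparing the quantum and classical powers of $\tu$ and $\tv$ gives
\begin{equation}\label{eq:positive}
(m+1)u^m\phi_1\equiv\alpha_1,\qquad (n+1)v^n\phi_2\equiv\alpha_2
\end{equation}
modulo terms of positive energy.

The next step is a form of the Lagrangian property of quantum cohomology found by Givental--Kim \cite{GK}. Let $L_x$ be the matrix of multiplication by $x\in\tilde Q$, in a basis of $H^*(E)$ over $\Q[\epsilon]$. The trace form of $\tilde Q$ over $\Lambda[\epsilon]$ is nondegenerate. So we can define $\delta_ix$ by requiring $\tr(L_{x'}\,\partial_iL_x)=\tr(L_{x'}L_{\delta_ix})$ for all $x'$. Because the $L_x$ commute, $\delta_i$ is a derivation extending $\partial_i$. Hence $\delta_1$ multiplies $u^iv^j$ by $i/(m+1)$, and $\delta_2$ multiplies it by $j/(n+1)$. The divisor axiom gives $\partial_2L_{\tu}=\partial_1L_{\tv}$, and therefore
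\[
\delta_2\phi_1=\delta_1\phi_2.
\]

Suppose that $\alpha_1$ contains $u^iv^j$ with $1\leq j\leq n$. Then $0\leq i<m$, since $i+j=m+1-h$. By \eqref{eq:positive}, $\phi_1$ contains $u^{i-m}v^j$. As $j\neq0$, so does $\phi_2$. Thus $v^n\phi_2$ contains
\[
u^{i-m}v^{j+n}=q_1^{-1}q_2\,u^{i+1}v^{j-1},
\]
which has energy $a_2-a_1\neq0$. By \eqref{eq:positive} this forces $a_2>a_1$. The second assertion is proved in the same way.
\end{proof}

The next statement is the case $l=1$ of Theorem \ref{th:chern}. For monotone $M$ it follows from the vanishing of the action--Maslov homomorphism \cite[\S4]{EP}, \cite{Br}.

\begin{prop}\label{pr:c1}
If the clutching map of $E$ is null-homotopic in $\Map(M,M)$, then $c_1(TE^v)=1\times c_1(TM)$.
\end{prop}

\begin{proof}
There is nothing to prove unless $d=2$. Write $c_1(TE^v)=(m+1)\tu+(n+1)\tv+c\epsilon$, where $\tu^{m+1}=\tv^{n+1}=0$. The total space $E$ is symplectic. In its quantum product, weight a class $\sigma$ by $q_0^{\epsilon(\sigma)}q_1^{\tu(\sigma)}q_2^{\tv(\sigma)}$. Only nonnegative powers of $q_0$ occur, since the projection can be made holomorphic. By the divisor axiom, the operators of quantum multiplication by $\epsilon$ and $\tu$ on $H^*(M)\oplus\epsilon H^*(M)$ are, modulo $q_0^2$,
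\[
\begin{pmatrix}0&0\\1&0\end{pmatrix}+q_0T
\quad\text{and}\quad
\begin{pmatrix}P&0\\P'&P\end{pmatrix}+q_0\,\partial_1T,
\qquad T=\begin{pmatrix}T_0&T_1\\ *&*\end{pmatrix}.
\]
All terms of $P'$ have positive energy, because $H^*(E)$ is a product ring. The block $T_1$ counts sections which meet two cycles in fibres. It is Seidel's operator, and is invertible over $\Lambda$ \cite{Se97, Mc}.

The two multiplications commute. At order $q_0$, the upper left block of this relation is $[T_0,P]+T_1P'=\partial_1T_1$, and the upper right block is $[T_1,P]=0$. Multiplying by $T_1^{-1}$ and taking traces gives
\[
\partial_1(\det T_1)/\det T_1=\tr P'.
\]
If $q^A$ is the monomial of least energy in $\det T_1$, the constant term on the left is $A_1$. So $A_1=0$, and similarly $A_2=0$. But $q_0$ has degree $4+2c$, so $T_1$ has degree $-2c$, and $\det T_1$ is homogeneous of degree $-2c\dim H^*(M)$. Hence $c=0$.
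\end{proof}

\section{Generating functions}\label{sec:gf}

Let $r=2$ and $V=V_1\oplus V_2=\C^{m+1}\oplus\C^{n+1}$ if $n\geq1$. If $n=0$, let $r=1$ and $V=V_1=\C^{m+1}$. We write $J$ for the complex structure of $V$ and $\langle\cdot,\cdot\rangle$ for its real inner product. The torus $K=(S^1)^r$ acts with moment map $\mu_i(z)=|z_i|^2/2$. Up to a constant factor in the symplectic form, $M=\Sigma/K$, where $\Sigma=\mu^{-1}(a)$.

Fix a smooth based map $\gamma:S^k\to\Aut(M,\omega)$ which is null-homotopic in $\Map(M,M)$, and let $E$ be the associated bundle.

\begin{lemma}\label{le:lift}
There are a closed cube $D\subset(0,\infty)^r$ centred at $a$ and a smooth based family $\hat\gamma$ of $K$-equivariant symplectomorphisms of $\mu^{-1}(D)$, parametrized by $S^k$, which preserve $\mu$ and induce $\gamma$ on $M$. One can arrange that $\hat\gamma|\Sigma$ is null-homotopic in the space $\Map_K(\Sigma,\Sigma)$ of equivariant maps.
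\end{lemma}

\begin{proof}
The equivariant diffeomorphisms of $\Sigma$ fibre over the diffeomorphisms of $M$, with fibre $\Map(M,K)\simeq K$ over the identity component. The same holds for continuous maps. Since $\pi_{k-1}(K)=0$, the family $\gamma$ has a lift $\hat\gamma$ to $\Sigma$. Its class in $\pi_k(\Map_K(\Sigma,\Sigma))$ comes from $\pi_k(K)$, so we can make it zero by changing the lift.

Identify $\mu^{-1}(D)$ with $\Sigma\times D$ by rescaling. The symplectic form becomes $d\sum\mu_i\vartheta_i$, where the $\vartheta_i$ are connection forms. Its pullback under $\hat\gamma\times\id$ differs from it by the differential of $\sum(\mu_i-a_i)(\hat\gamma^*\vartheta_i-\vartheta_i)$. This one-form is invariant, vanishes at the points of $\Sigma$, and annihilates the orbit directions. For small $D$, Moser's flow is therefore defined, is equivariant, fixes $\Sigma$ and preserves $\mu$. It corrects $\hat\gamma\times\id$ to a symplectic family.
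\end{proof}

The \emph{action} of a Hamiltonian isotopy $\dot z=J\nabla H_s(z)$ is the function of the initial point given by
\[
S=\int\big(H_s+\tfrac12\langle z,J\dot z\rangle\big)\,ds.
\]
Let $Y$ be a point if $k=1$, and $Y=S^{k-1}$ otherwise. Pull $\hat\gamma$ back by a map $(Y\times[0,1],Y\times\{0,1\})\to(S^k,*)$ of degree one. This gives loops parametrized by $y\in Y$. As $\mu^{-1}(D)$ is simply connected, they are generated by $K$-invariant Hamiltonians. The action of each loop is constant, and by adding constants to the Hamiltonians we make it zero.

Multiply the Hamiltonians by a function of $\mu$ which is supported in the interior of $D$ and equals $1$ near a smaller closed cube $D'$ centred at $a$. Put $U=\mu^{-1}(D')$. We obtain Hamiltonian isotopies $\Phi_{y,s}$ of $V$, with actions $S_{y,s}$, such that
\begin{equation}\label{eq:ends}
(\Phi_{y,s},S_{y,s})=(\id,0)\quad\text{on }U,\text{ for }s=0,1.
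\end{equation}
Call a pair of continuous maps $\Phi:V\to V$, $S:V\to\R$ \emph{admissible} if $\Phi$ is equivariant and preserves $\mu$, $S$ is invariant, and $(\Phi,S)=(\id,0)$ outside $\mu^{-1}(D)$. All the pairs $(\Phi_{y,s},S_{y,s})$ are admissible.

\begin{lemma}\label{le:formal}
The family $(\Phi_{y,s},S_{y,s})$ is homotopic, through families of admissible pairs and relative to $s=0,1$, to one which equals $(\id,0)$ on $U$ for all $(y,s)$.
\end{lemma}

\begin{proof}
The family is a map $D\times Y\times[0,1]\to\Map_K(\Sigma,\Sigma\times\R)$. Over the contractible set $D'$ it is null-homotopic relative to $s=0,1$, by Lemma \ref{le:lift} and \eqref{eq:ends}. Extend the homotopy over $D$, keeping it constant on $\partial D$ and for $s=0,1$.
\end{proof}

Put $B=Y\times M$. The derivatives $A_s=d\Phi_{y,s}(z)$, for $z\in U$, form a based loop of symplectic automorphisms of the vector bundle $\cV=(Y\times U\times V)/K$ over $Y\times U/K\simeq B$. By Bott periodicity there are Hermitian bundles $\cV_+,\cV_-,\cV_0$ and a homotopy of based loops of symplectic automorphisms
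\begin{equation}\label{eq:bott}
A_s\oplus1\oplus1\oplus1\ \simeq\ 1\oplus e^{2\pi Js}\oplus e^{-2\pi Js}\oplus1
\end{equation}
of $\cV\oplus\cV_+\oplus\cV_-\oplus\cV_0$. Put $\nu=\cV_+-\cV_-\in K^0(B)$.

\begin{lemma}\label{le:nu}
$\ch_l(TE^v)-1\times\ch_l(TM)=\pm\,\epsilon\int_Y\ch_{l-1}(\nu)$.
\end{lemma}

\begin{proof}
The orbit directions form a trivial isotropic subbundle of $\Sigma\times_KV$, whose symplectic reduction is $TM$. The maps $[z,w]\mapsto[\hat\gamma(z),d\hat\gamma(z)w]$ preserve its trivialization and induce $d\gamma$ on the reduction. So they are clutching maps for $TE^v\oplus\C^r$. Apply the null-homotopy of $\hat\gamma|\Sigma$ to the first entry only. This shows that the pullback of $TE^v\oplus\C^r$ to $S^d\times M$ is clutched by $[z,w]\mapsto[z,d\hat\gamma(z)w]$. The formula now follows from \eqref{eq:bott} and the compatibility of the Chern character with Bott periodicity.
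\end{proof}

We use generating functions in the form given in \cite{Al}. Let $\psi$ be the end of a Hamiltonian isotopy of $V$ with action $S$, and suppose that $z\mapsto w=(z+\psi(z))/2$ is a diffeomorphism. Then $f(w)=S(z)-\frac12\langle z,J\psi(z)\rangle$ satisfies $\psi(z)-z=J\nabla f(w)$. Rotation by an angle $\varphi\in(-\pi,\pi)$ has $S=0$ and $f=\tan(\varphi/2)|w|^2$. Translation by $J\xi$ has $S=\frac12\langle\xi,z\rangle$ and $f=\langle\xi,w\rangle$.

Given an odd number of such maps $\psi_1,\dots,\psi_\ell$, with functions $f_1,\dots,f_\ell$, define a function on $V^\ell$ by
\[
F(\eta)=\sum_{b\in\Z/\ell}\Big(f_b(w^b)+\tfrac12\langle\eta^b,J\eta^{b+1}\rangle\Big),\qquad w^b=\frac{\eta^b+\eta^{b+1}}2.
\]
The points $z^b$ with $w^b=(z^b+\psi_b(z^b))/2$ are global coordinates on $V^\ell$, and
\begin{equation}\label{eq:gradient}
\partial F/\partial\eta^b=J\big(z^b-\psi_{b-1}(z^{b-1})\big).
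\end{equation}
So the critical points of $F$ correspond to the fixed points $z=z^1$ of $\Psi=\psi_\ell\circ\dots\circ\psi_1$. At such a point $\eta^b=z^b$, and the critical value is the sum of the actions.

We take $\ell=\ell_1+\ell_2+1$ steps. First come the $\ell_1$ maps $\Phi_{y,bs/\ell_1}\circ\Phi_{y,(b-1)s/\ell_1}^{-1}$. Then come $\ell_2$ rotations, by the angle $-\lambda_i/\ell_2$ on $V_i$, where $\lambda\in\R^r$. The last step is translation by $J\xi$, where $\xi\in V$. Thus
\[
\Psi(z)=e^{-J\lambda}\Phi_{y,s}(z)+J\xi.
\]
We fix $\ell_1$ so large that the first steps are $C^1$-close to the identity, and so are the corresponding steps of all the loops in the homotopy \eqref{eq:bott}. The functions $f_1,\dots,f_{\ell_1}$ then vanish outside $\mu^{-1}(D)$. Once a bounded range for $\lambda$ has been specified, we choose $\ell_2$ so that $|\lambda_i|/\ell_2<\pi$ and $\ell$ is odd. Denote the resulting function by $F_{y,s,\lambda,\xi}$.

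Suppose that no $\lambda_i$ lies in $2\pi\Z$, and that $s\in\{0,1\}$. Each $z\in U$ is a fixed point of $\Psi$ for exactly one $\xi$. The corresponding critical point is nondegenerate, because $d\Psi(z)=e^{-J\lambda}$ fixes no nonzero vector. The negative spaces of the Hessians form a real vector bundle $\cN_s$ over $Y\times U/K$. The following lemma is an instance of the known relation between generating forms and Bott periodicity \cite{La}.

\begin{lemma}\label{le:maslov}
$\cN_0$ and $\cN_1$ have even rank, and $\cN_1=\cN_0-\nu$ in $KO^0(B)$.
\end{lemma}

\begin{proof}
Up to a factor $2$, the Hessian is the quadratic form $F$ associated with the linearized steps. For $s=0$ this form is Hermitian, so $\cN_0$ has even rank.

Consider the Hermitian form on $\C^\ell$ associated with $\ell_1$ rotations by $\varphi/\ell_1$, then $\ell_2$ rotations by $-\lambda_1/\ell_2$, and then the identity. It is nondecreasing in $\varphi$. It is degenerate only when $\varphi-\lambda_1\in2\pi\Z$, and then its kernel is a complex line on which the $\varphi$-derivative is positive. So if its complex index is $\iota$ for $\varphi=0$, the index is $\iota\mp1$ for $\varphi=\pm2\pi$.

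Extend the rotations to $\cV_+\oplus\cV_-\oplus\cV_0$ using the angle $-\lambda_1/\ell_2$. During the homotopy \eqref{eq:bott} the composite of all the steps does not change, so the associated quadratic forms stay nondegenerate. Comparing their negative bundles at the two ends gives
\[
\cN_1+\iota(\cV_++\cV_-+\cV_0)=\cN_0+(\iota-1)\cV_++(\iota+1)\cV_-+\iota\cV_0.\qedhere
\]
\end{proof}

\section{The main computation}\label{sec:main}

\begin{prop}\label{pr:main}
If $r=1$ or $k=1$, then $\ch_{2j}(\nu)=0$ for all $j\geq1$.
\end{prop}

The proof takes up this section. Put $|a|=\sum_{i=1}^r a_i$, and fix an odd integer $p$ with $pa_i\geq3|a|$ for all $i$. Let $L$ be a large odd multiple of $\pi$. Put $\rho(\lambda)=\rho_0(\lambda/L)$, where $\rho_0:\R\to[0,3]$ is a fixed smooth function which equals $3$ on $(-\infty,0]$ and $0$ on $[1,\infty)$.

On the $i$-th factor of an auxiliary torus $T^r$, choose a Morse function $\lambda_i$ with two critical points and with image $[-p^2L,pL]$. For parameters $y\in Y$, $x\in\Sigma$, $s\in[0,1]$ and $\theta\in[0,1]^r$, define a function on $V^\ell\times T^r$ by
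\[
G_s^\theta=F_{y,s,\lambda,\xi}+a\cdot\lambda,\qquad\text{where }\xi_i=\theta_i\,\rho(\lambda_i)\,x_i.
\]
It is invariant under the simultaneous action of $K$ on $x$ and on $V^\ell$. By \eqref{eq:gradient} and the formulae for rotations and translations, its critical points are the solutions of
\begin{gather}
z=e^{-J\lambda}\Phi_{y,s}(z)+J\xi,\label{eq:one}\\
\big(a_i-\mu_i(z)+\theta_i\rho'(\lambda_i)\langle x_i,z_i\rangle\big)\,d\lambda_i=0\qquad(1\leq i\leq r),\label{eq:two}
\end{gather}
and the critical value is
\begin{equation}\label{eq:value}
a\cdot\lambda+S_{y,s}(z)+\tfrac12\langle\xi,z\rangle.
\end{equation}
In fact, wherever the derivatives \eqref{eq:gradient} vanish, \eqref{eq:value} is the value of $G^\theta_s$, and the left sides of \eqref{eq:two} are its derivatives along $T^r$.

If $r=2$, we also consider the restriction of $G^\theta_s$ to the \emph{wall} $\{\lambda_1=L\}$. For its critical points, \eqref{eq:two} is imposed only for $i=2$. At a critical point of either kind, call the index $i$ \emph{pinned} if $\lambda_i\in\{-p^2L,pL\}$, or if $i=1$ and we are considering the restriction to the wall. For a pinned index, $e^{-J\lambda_i}=-1$.

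\begin{lemma}\label{le:locate}
There is a constant $C$, independent of $L$, such that for large $L$ every critical point of either kind has the following properties.
\begin{enumerate}
\item[(a)] $|z|\leq C$, and the critical value differs from $a\cdot\lambda$ by at most $C$.
\item[(b)] If $i$ is not pinned and $\theta_i=1$, then $\lambda_i>0$. If no index is pinned, then $z$ lies in the interior of $U$.
\item[(c)] Suppose that $\theta\in\{0,1\}^r$, that some index is pinned, and that the critical value is within $1$ of $2|a|L$. Then $r=2$, and $\xi$ vanishes identically near the point (within the wall, in the case of the restriction).
\end{enumerate}
The same holds for the solutions of \eqref{eq:one} and \eqref{eq:two} when $(\Phi_{y,s},S_{y,s})$ is replaced by any pair occurring in the homotopy of Lemma \ref{le:formal}.
\end{lemma}

\begin{proof}
We use only admissibility and a uniform bound on $|S|$. If $i$ is not pinned, then \eqref{eq:two} gives $|\mu_i(z)-a_i|=O(|z_i|/L)$, and hence $\mu_i(z)=a_i+O(1/L)$. Also \eqref{eq:one} gives $|\xi_i|\leq2|z_i|$, so $\theta_i\rho(\lambda_i)\leq2+O(1/L)$. This proves (b). If $i$ is pinned, then either $z\in\mu^{-1}(D)$ or $2z_i=J\xi_i$. So $z$ is bounded in all cases, and (a) follows from \eqref{eq:value}.

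In (c), no $\lambda_i$ equals $-p^2L$, since that would give $a\cdot\lambda\leq-2p|a|L$. On the wall, (a) forces $\lambda_2>L$, and so $\xi=0$ nearby. In the remaining case some $\lambda_i$ equals $pL$, and $a_i\lambda_i\geq3|a|L$. Then $r=2$, and the other multiplier $\lambda_{i'}$ is negative. The index $i'$ is not pinned, so $\theta_{i'}=0$ by (b). Since $\rho$ vanishes near $pL$, again $\xi=0$ nearby.
\end{proof}

Fix such an $L$. We claim that there is a number $t$, within $1$ of $2|a|L$, which is a regular value of $G^\theta_s$ and of its restriction to the wall, for all $(y,x)$, all $s\in\{0,1\}$ and all $\theta\in\{0,1\}^r$.

A critical point with no pinned index has $z\in U$, so by \eqref{eq:ends} it solves the equations for $s=0$. The critical values of $G_0^\theta$ do not depend on $y$. Nor do they depend on $x$, because $\prod U(V_i)$ acts transitively on $\Sigma$ and preserves $G_0^\theta$. If a critical point with value in the given range has a pinned index, then $r=2$ by (c), and so $Y$ is a point. Near that critical point the function agrees with the one for $\theta=0$, which is independent of $x$. Thus only the critical values of finitely many smooth functions have to be avoided, and Sard's theorem proves the claim.

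Next we make the domain compact. As $R\to\infty$, the function $R^{-2}G_s^\theta(R\eta)$ converges in $C^1$ on $\{|\eta|=1\}\times T^r$ to the family of quadratic forms $F_{y,0,\lambda,0}$, uniformly in the parameters. Zero is a regular value of this limit and of its restriction to the wall. Indeed, a critical zero would give a vector $z\neq0$ fixed by $e^{-J\lambda}$. If $z_i\neq0$, then $\lambda_i\in2\pi\Z$, so $i$ is not pinned, and the derivative with respect to $\lambda_i$ is $-\mu_i(z)\neq0$.

Put $t'=-|a|L$. For large $R$, all critical points lie in $\{|\eta|<R\}$. Moreover, every number in $[t',t]$ is a regular value of every $G_s^\theta$ on $\{|\eta|=R\}\times T^r$, and on its intersection with the wall. We now regard $G_s^\theta$ as a function on the bundle
\[
X=\big(Y\times\Sigma\times\{|\eta|\leq R\}\times T^r\big)/K\longrightarrow B=Y\times M.
\]
Fix $j\geq1$. For $s\in\{0,1\}$ and $\theta\in\{0,1\}^r$ put
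\[
Z_s^\theta=\{G_s^\theta\leq t\},\qquad\Delta^\theta=\tau_j(Z_1^\theta)-\tau_j(Z_0^\theta).
\]
The Proposition is immediate from the following three steps.

{\bf Step 1.} {\em If $r=1$, then $\Delta^1=\Delta^0$. If $r=2$, then $\Delta^{11}=\Delta^{10}+\Delta^{01}-\Delta^{00}$.}

Let $r=1$. By (a), a critical point with value $t$ has $\lambda>L$, and there the function is independent of $\theta$. So $t$ stays regular as $\theta$ moves from $0$ to $1$, and $Z_s^0\cong Z_s^1$.

Let $r=2$, and cut $Z_s^\theta$ along the wall. The part where $\lambda_1\geq L$ and the part on the wall do not depend on $\theta_1$. In the region $\lambda_1\leq L$, a critical point of either kind with value $t$ has $\lambda_2>L$, by (a). So $t$ stays regular in that region as $\theta_2$ moves from $0$ to $1$, and the corresponding part of $Z_s^\theta$ is independent of $\theta_2$ up to isomorphism. By (T1), $\tau_j(Z_s^\theta)$ is the sum of a function of $\theta_1$ and a function of $\theta_2$. This gives the relation.

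{\bf Step 2.} {\em If some $\theta_i$ is zero, then $\Delta^\theta=0$.}

We treat $\theta_1=0$; the other case is the same. The function is now independent of $x_1$. So it is invariant under the circle which rotates the $V_1$-components of $\eta$ and leaves $x$ alone. This is a fibrewise action on $X$, free outside its fixed set. Near the fixed set $G_s^\theta$ is independent of $s$, since $f_1,\dots,f_{\ell_1}$ vanish outside $\mu^{-1}(D)$. Thus Lemma \ref{le:circle} applies.

We first describe the crossing cycle in fewer variables. Outside $\mu^{-1}(D)$ the equations are those for $s=0$, so every critical point with value $t$ has $z\in\mu^{-1}(D)$. In particular $z_1\neq0$. Near such a point, a covector annihilating the circle orbit is freely determined by its components along $T^r$ and $\eta^2,\dots,\eta^\ell$, together with its $\eta^1$-component modulo $\R Jz_1$. This is because $\langle Jz_1,J\eta^1_1\rangle>0$ there. By \eqref{eq:gradient}, the point $z=z^1$ and the derivatives $\partial F/\partial\eta^b$ for $b\geq2$ form a coordinate system on $V^\ell$. So those derivatives can be eliminated as variables and as equations, at the cost of an overall sign.

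What remains is an intersection problem on
\[
X'=(0,1)\times\big(Y\times\Sigma\times\{z\in V:z_1\neq0\}\times T^r\big)/(K\times S^1).
\]
It consists of \eqref{eq:two}, the condition that \eqref{eq:value} equals $t$, and \eqref{eq:one}, read as an equation between two points of the manifold $\{z'\in V:|z_1'|=|z_1|\}$. The map to $B$ and the circle bundle are defined on all of $X'$. So it is enough to show that the intersection class vanishes in $H_*(X')$.

This intersection problem makes sense for any family of admissible pairs, and its solutions always have $z\in\mu^{-1}(D)$. So its class is unchanged by the homotopy of Lemma \ref{le:formal}. At the end of that homotopy there are no solutions with $z\in U$, because they would be critical points of $G_0^\theta$ with value $t$. By (b), every remaining solution has a pinned index.

If $r=1$, then (c) shows that there are no solutions. If $r=2$, it shows that $\xi=0$ near the solution set, and so $|\Psi(z)_2|=|z_2|\neq0$ there. Multiply $\Psi(z)_2$ by $1+\varrho$, where $\varrho\geq0$ is a function on $X'$ which is positive on the solution set and supported in a small neighbourhood of it. This is a compactly supported deformation, and it removes all solutions. So the class is zero.

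{\bf Step 3.} {\em For $\theta=(1,\dots,1)$ one has $\Delta^\theta=-2^r\zeta_j\ch_{2j}(\nu)$.}

Consider a critical point with value in $[t',t]$, for any $s$. By (a), no $\lambda_i$ equals $-p^2L$. By (b), all $\lambda_i$ are then positive. So the value is at least $-C$, and no $\lambda_i$ equals $pL$. It follows that $t'$ is regular for all $s$, and hence $\{G_0^\theta\leq t'\}\cong\{G_1^\theta\leq t'\}$. It also follows that $z$ lies in the interior of $U$.

Replace $\rho$ by $(1+\delta')(\rho+\delta)$, with $\delta,\delta'>0$ small. The conclusions of the last paragraph persist. The sublevel bundles for $t'$ and $t$ are unchanged up to isomorphism, and for $s=0,1$ a fixed interval around $t$ remains free of critical values.

Now $\xi_i\neq0$. For $s=0,1$ and $z\in U$, equation \eqref{eq:one} forces $\lambda_i\notin2\pi\Z$ and
\[
z_i=\frac{e^{J\lambda_i/2}}{2\sin(\lambda_i/2)}\,\xi_i.
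\]
The Hessian in the $\eta$-variables is nondegenerate there. Since $|x_i|^2=2a_i$, eliminating these variables leaves, for both values of $s$, the function
\[
\sum_i a_i\,g(\lambda_i),\qquad g(\lambda)=\lambda+\tfrac12\rho(\lambda)^2\cot(\lambda/2).
\]
Conversely, by (b), each critical point of this function with all $\lambda_i\in(-p^2L,pL)$ arises in this way. By Sard's theorem, $g$ is a Morse function for generic $\delta'$.

Thus the critical points of $G_0^\theta$ and $G_1^\theta$ with values in $[t',t]$ form corresponding sections of $X$, with constant critical values. For each section, the map $(y,[x])\mapsto(y,[z])$ is homotopic to the inclusion $B\subset Y\times U/K$. The negative bundle is the pullback of $\cN_s$, plus a trivial bundle whose rank is the index of $\sum a_ig(\lambda_i)$. Each $\lambda$ has $2^r$ preimages in $T^r$. By (T3) and Lemma \ref{le:maslov},
\[
\Delta^\theta=-2^r\zeta_j\,\chi\,\ch_{2j}(\nu),
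\]
where $\chi$ is the signed number of critical points of $\sum a_ig(\lambda_i)$ with value at most $t$.

It remains to show that $\chi=1$. In $\lambda>L$ the function $\rho$ is a small constant. The critical points of $g$ there come in pairs, a maximum and a minimum near each multiple of $2\pi$, and the two values differ by $O(\delta)$. Whatever the other multiplier is, the two members of a pair lie on the same side of $t$. So the critical points with some $\lambda_i>L$ cancel in $\chi$. All the others have value less than $t$, by (a). Hence $\chi$ is the $r$-th power of the signed number of critical points of $g$ in $(0,L)$.

The derivative $g'$ tends to $-\infty$ at every multiple of $2\pi$, and $g'(L)>0$. So each full interval between consecutive multiples of $2\pi$ contributes zero, and the last interval $(L-\pi,L)$ contributes $1$. This completes Step 3 and the proof of Proposition \ref{pr:main}. \qed

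\section{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{th:chern}]
The case $l=1$ is Proposition \ref{pr:c1}. For odd $l\geq3$, combine Lemma \ref{le:nu} with Proposition \ref{pr:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\Pi^s\subset\Pi$ be the image of $\beta_k\otimes\Q$. Then
\begin{equation}\label{eq:sum}
\rank(\coker\beta_k)=\dim\frac{\Pi}{\Pi^s+\Pi_0}+\dim\frac{\Pi_0}{\Pi^s\cap\Pi_0}.
\end{equation}
The first summand is at least $s_k$. For $n\geq1$ this follows from the surjectivity of \eqref{eq:alpha} and Proposition \ref{pr:ring}. For $n=0$ one has $s_k=0$.

Now assume \eqref{eq:range}. Every element of $\Pi^s\cap\Pi_0$ has a nonzero multiple represented by a bundle $E$ to which Theorem \ref{th:chern} applies. The odd Chern characters of $TE^v$ are those of $TM$, and the even ones are given by \eqref{eq:wp}. Since $\log c=\sum_{l\geq1}(-1)^{l-1}(l-1)!\ch_l$ and $\epsilon^2=0$, we obtain
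\[
c(TE^v)=c(M)\,\big(1+\epsilon\,\wp(E)\big).
\]
The bundle $TE^v$ has complex rank $N$, so $c_i(TE^v)=0$ for $i>N$. Its Euler class $c_N(TE^v)$ is the restriction to the diagonal of the class Poincar\'e dual to the diagonal in $E\times_{S^d}E$. It is therefore a fibre homotopy invariant, and equals $1\times c_N(M)$. Together these two facts say that $\kappa(\wp(E))=0$.

So $\kappa\circ\wp$ vanishes on $\Pi^s\cap\Pi_0$. Condition \eqref{eq:range} implies $m\geq k+2$. By Proposition \ref{pr:realize} and Lemma \ref{le:kappa}, the rank of $\kappa\circ\wp$ is at least $b_0(M)+\dots+b_{k+1}(M)-e_k$. This number is positive, and it is a lower bound for the second summand in \eqref{eq:sum}.
\end{proof}

The two restrictions in \eqref{eq:range} have different origins. The inequality $2m\geq3k+4$ comes from the construction of smooth bundles, and Theorem \ref{th:chern} does not need it. The restriction to $k=1$ for products enters at one place, namely the choice of $t$ in section \ref{sec:main}. When $Y$ has positive dimension, the critical values with a pinned index move with $y$, and we do not know how to avoid all of them at once. We expect Theorem \ref{th:chern} to hold for products and all odd $k$, but have not proved this. For $n\geq1$ and $k\geq3$, our result is the bound $s_k$ for arbitrary weights.

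\end{document}
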